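\documentclass[a4paper,fleqn,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dist}{\operatorname{dist}}

\title{Spatial Populations with Seed-banks in a Fluctuating Environment\\
\Large Bottlenecks, Clustering and Coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two neutral types in a population with seed-banks on $\Z^d$, $d\geq2$. Colonies have a finite capacity $N$, seeds disperse to adjacent colonies only, and fecundity is determined by bounded i.i.d.\ weather that is common to all colonies. For populations of constant bounded size with such dispersal, \emph{coexistence} occurs exactly when $d\geq3$ and \emph{clustering} occurs otherwise. We show that weather overturns this dichotomy, and we find the one that replaces it.

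Let $W$ be the yearly growth factor of a sparse population. The population dies out when $\E[W^{-1/d}]>1$. For large $N$, it persists but \emph{clusters in every dimension} when $\E[W^{-1/d}]<1<\E[W^{-2/d}]$. When $\E[W^{-2/d}]<1$ it coexists for $d\geq3$ and clusters for $d=2$. Consequently, a finite seed-bank with geometric wake-up times can turn clustering into coexistence. We also obtain anomalous exponents for the growth of clusters and for the decay of correlations. The dual is a system of coalescing lineages in oriented percolation with random layers, in which runs of bad years produce bottlenecks on all spatial scales.
\end{abstract}

\tableofcontents

\section{Background, motivation and outline}

A seed-bank protects a population against genetic drift and against bad years. The theory of spatial populations with seed-banks has concentrated on the first of these roles. The seed-bank coalescent \cite{BGKW} was placed in a geographic space by Greven, den Hollander and Oomen \cite{GHO}. Den Hollander and Nandan \cite{HN1} treated finite colonies of varying sizes, and proved that the system clusters if and only if two dual lineages coalesce almost surely. They asked for which parameters this happens, how fast the clusters grow, and how well the coexistence equilibria mix.

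In these models the population sizes do not change over time. For symmetric migration and bounded sizes, clustering is then equivalent to recurrence of the migration \cite{HN2}, as in the voter model \cite{HL}. The seed-bank changes this criterion only when it is very strong, for instance when wake-up times have infinite mean \cite{GHO}. The same dichotomy, with coexistence exactly when $d\geq3$, holds for several populations whose local sizes fluctuate in a \emph{constant} environment \cite{N,BCDG,BG}.

The second role is the subject of Cohen's theory of bet hedging \cite{C}. There a seed population is multiplied each year by a random factor $W$, and it persists when $\E[\log W]>0$. This theory involves neither space nor genetic drift.

In the present paper we combine the two roles. We place Cohen's model on $\Z^d$, with finite colonies and two neutral types, and let the population sizes respond to the weather. We do the following:
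\begin{itemize}
\item[(1)] Find explicit criteria for \emph{clustering} and for \emph{coexistence} when the colonies are large.
\item[(2)] Find the time scale on which clusters grow, and bound the decay of correlations in equilibrium.
\item[(3)] Show that an ordinary finite seed-bank can move the system from one regime to the other.
\end{itemize}

The heuristics behind the answer are as follows. Suppose that $\E[W^{-\alpha/d}]=1$ with $\alpha>0$. Runs of bad years that leave survivors at distance $\ell$ from each other then occur at rate about $\ell^{-\alpha}$. The survivors need time $\ell$ to refill the space, so persistence requires $\alpha>1$. Two lineages at distance $\ell$ have a fair chance to descend from the same survivor, and diffusing lineages spend time $\ell^2$ at this distance. Hence they coalesce on scale $\ell$ with probability about $\ell^{2-\alpha}$, in \emph{any} dimension. For $\alpha<2$ the lineages no longer diffuse, because the bottlenecks that merge them also throw them apart. The main difficulty is to show that these two effects have the same order up to a constant factor.

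The closest earlier work is by Birkner, \v{C}ern\'y, Depperschmidt and Gantert \cite{BCDG}, who analysed lineages in oriented percolation without weather. We borrow their regeneration construction. In the spatial $\Lambda$-Fleming-Viot process, heavy-tailed extinction and recolonisation events give coalescing stable lineages \cite{BaEV,BeEV}. Those events are an input of the model, whereas here all interactions have range one and the large events have to be derived. The persistence threshold $\alpha=1$ corresponds to a prediction of Vojta and Hoyos for the contact process with temporal disorder \cite{VH,BHV}; see \cite{KSV} for a rigorous survival result with random layers. We include this threshold to complete the picture. Our contribution is the threshold $\alpha=2$ and the genealogy on both sides of it. To construct open paths we combine unpredictable paths \cite{BPP,HM}, Janson's inequality \cite{J}, and fractional moments as used for pinning models \cite{T}.

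Section~\ref{s.main} defines the model and states the main theorems. Section~\ref{s.basic} introduces the dual and lists the estimates that we need for it. These are proved in Sections~\ref{s.perc}--\ref{s.lin}, and the main theorems are deduced in Section~\ref{s.final}.

\section{Main theorems}\label{s.main}

Section~\ref{ss.def} contains the definition of the system, Section~\ref{ss.dich} the dichotomy, and Section~\ref{ss.quant} its quantitative refinement.

\subsection{Quick definition of the system}\label{ss.def}

Let $d\geq2$, and let $\|\cdot\|$ be the supremum norm. Every colony in $\Z^d$ has $N$ \emph{places}, so the set of places is $\V=\Z^d\times\{1,\dots,N\}$. The two coordinates of $v\in\V$ are its colony $x(v)$ and its \emph{label}. We write
\[
\dist(v,w)=\|x(v)-x(w)\|,\qquad B_\ell=\{v\in\V\colon\|x(v)\|\leq\ell\}.
\]
A place is either vacant or holds a batch of genetically identical seeds, of type $\heartsuit$ or $\spadesuit$. Fix a germination fraction $g\in(0,1]$ and a survival parameter $\beta\in[0,1-g]$. Given the fecundity $R_n$, year $n$ consists of the following independent steps:
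\begin{itemize}
\item[(1)] A fraction $g$ of the batch at $v$ becomes \emph{active}. It sends to each place $w$ a Poisson number of new batches of its own type, with mean $gR_na(x(w)-x(v))/N$.
\item[(2)] The rest of the batch stays \emph{dormant}. With probability $\beta$ it remains a viable batch at $v$.
\item[(3)] Every place keeps one of the batches that claim it, chosen uniformly. If there is none, then it is vacant.
\end{itemize}
The choice $g=1$ means that there is no seed-bank.

\begin{assumption}{\bf [Dispersal and weather]}
The kernel $a$ is a symmetric probability distribution on $\Z^d$ with support $\{z\colon\|z\|\leq1\}$. The variables $R_n$ are i.i.d., non-constant, and take values in $[R_-,R_+]\subset(0,\infty)$.
\end{assumption}

\noindent
This assumption is in force throughout. We write $\P$ for the law that includes the weather, and $\P_R$ for the law given the weather. Put $W_n=\beta+gR_n$, $W=W_1$ and
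\begin{equation}
\alpha=\sup\big\{\gamma>0\colon\E[W^{-\gamma/d}]<1\big\}\in[0,\infty],\qquad\sup\emptyset=0.
\end{equation}
By strict convexity, $\E[W^{-\gamma/d}]<1$ for $0<\gamma<\alpha$ and $\E[W^{-\gamma/d}]>1$ for $\gamma>\alpha$. Cohen's criterion is equivalent to $\alpha>0$.

\begin{definition}{\bf [Extinction, clustering and coexistence]}
Start with all places occupied. The system \emph{dies out} if the probability that a given place is occupied in year $n$ tends to $0$. Otherwise it \emph{persists}. A persistent system \emph{clusters} if, for every initial assignment of types and all $v,w\in\V$, the probability that $v$ and $w$ hold different types in year $n$ tends to $0$. Otherwise it \emph{coexists}.
\end{definition}

\subsection{Coexistence versus clustering}\label{ss.dich}

\begin{theorem}{\bf [Dichotomy]}\label{T.main}
Let $d\geq2$.
\begin{itemize}
\item[(a)] If $\alpha<1$, then the system dies out for every $N$.
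\item[(b)] If $1<\alpha<2$, then for all large $N$ the system persists and clusters.
\item[(c)] If $\alpha>2$, then for all large $N$ the system persists. It coexists when $d\geq3$ and clusters when $d=2$.
\end{itemize}
\end{theorem}

\noindent
Thus, for $d\geq3$, diversity is decided by whether the power mean of $W$ of order $-2/d$ exceeds $1$. In regime (b) a stationary population with transient dispersal loses its diversity, however large its colonies are. The theorem does not cover $\alpha\in\{1,2\}$ or $d=1$, and the required size of $N$ depends on the other parameters.

\begin{corollary}{\bf [Role of the seed-bank]}\label{C.seed}
Let $d\geq3$ and $\beta=1-g$. Suppose that $\E[R_1]>1$ and $\E[R_1^{-1/d}]>1$. Then there are $0<g_2<g_1<1$ such that, for each $g$ and all large $N$, the system coexists if $g<g_2$, clusters if $g_2<g<g_1$, and dies out if $g>g_1$.
\end{corollary}

\noindent
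Keeping the diversity therefore takes strictly more dormancy than keeping the population. A small seed-bank may suffice. For example, let $d=3$, and let $R_1=\frac1{64}$ with probability $\frac18$ and $R_1=8$ otherwise. Without a seed-bank, $\E[W^{-1/3}]=\frac{15}{16}$ and $\E[W^{-2/3}]>2$, so the system clusters for large $N$. With $g=\frac9{10}$ and $\beta=\frac1{10}$ we have $\E[W^{-2/3}]<0.82$, so it coexists.

\subsection{Cluster growth and correlations}\label{ss.quant}

Let $\tau_{v,w}$ be the number of years back to the most recent common ancestor of the occupants of $v$ and $w$ in equilibrium. It is infinite if one of the places is vacant or if there is no common ancestor. See Section~\ref{ss.dual} for the formal definition.

\begin{theorem}{\bf [Exponents]}\label{T.exp}
Let $\varepsilon>0$, let $N$ be large enough depending on $\varepsilon$, and write $D=\dist(v,w)$.
\begin{itemize}
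\item[(a)] If $1<\alpha<2$, then
\[
\lim_{D\to\infty}\P(\tau_{v,w}\leq D^{\alpha-\varepsilon})=0,\qquad\liminf_{D\to\infty}\P(\tau_{v,w}\leq D^{\alpha+\varepsilon})>0.
\]
\item[(b)] If $d\geq3$ and $\alpha>2$, then for all large $D$,
\[
D^{2-\alpha-\varepsilon}\leq\P(\tau_{v,w}<\infty)\leq D^{2-\min\{\alpha,d\}+\varepsilon}.
\]
\end{itemize}
\end{theorem}

\noindent
Part (a) says that clusters grow superdiffusively, on scale $t^{1/\alpha}$. In the equilibrium $\nu_\theta$ of Proposition~\ref{P.dual} below, the variables $\mathbf 1_{\{v\text{ holds }\heartsuit\}}-\theta\mathbf 1_{\{v\text{ is occupied}\}}$ have covariance $\theta(1-\theta)\P(\tau_{v,w}<\infty)$. So part (b) says that the classical decay $D^{2-d}$ is replaced by the slower decay $D^{2-\alpha}$ when $2<\alpha<d$. The condition $\alpha<d$ means that the harmonic mean of $W$ is less than $1$.

\section{Basic results: duality, bottlenecks and lineages}\label{s.basic}

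We construct the dual in Section~\ref{ss.dual}, describe its connectivity in Section~\ref{ss.conn}, and turn to its lineages in Section~\ref{ss.lin}. Constants $c,C\in(0,\infty)$ may change from line to line. Unless stated otherwise, they may depend on the model parameters, including $N$, and on the chosen exponents. They do not depend on times, scales or places.

\subsection{Duality}\label{ss.dual}

The dual has vertices $(v,n)\in\V\times\N_0$, where the \emph{depth} $n$ counts years into the past. Layer $n\geq1$ consists of $R_n$ and of arrows from depth $n-1$ to depth $n$, drawn independently given $R_n$. From $(v,n-1)$ to $(w,n)$ we draw a Poisson number of arrows with mean $gR_na(x(w)-x(v))/N$. With probability $\beta$ we add one arrow from $(v,n-1)$ to $(v,n)$. The arrows leaving each vertex are put in a uniformly random order. The layers are i.i.d., and $\F_n$ is the $\sigma$-field generated by the first $n$ of them.

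An edge is \emph{open} if it carries an arrow. Under $\P_R$ the edges are open independently, with probabilities $p_n(v,w)=p_n(w,v)$. Setting $m_n(v,w)=\beta\mathbf 1_{\{v=w\}}+gR_na(x(w)-x(v))/N$, we have
\begin{equation}\label{e.pm}
(1-R_+/N)\,m_n(v,w)\leq p_n(v,w)\leq m_n(v,w),\qquad\sum_wm_n(v,w)=W_n.
\end{equation}
We write $\to$ for connection by an open path. A vertex is \emph{alive} if an infinite open path starts from it. Let $H_v$ be the supremum of the depths reached from $(v,0)$, and put
\[
\rho=\P(H_v=\infty),\qquad q(n)=\P(n\leq H_v<\infty).
\]

Order the open edges leaving a vertex by their first arrows, and order the open paths from a vertex lexicographically. If $H_v\geq n$, then the \emph{candidate} $\Gamma_n^v\in\V$ is the endpoint of the first path from $(v,0)$ to depth $n$. It is $\F_n$-measurable. If $H_v=\infty$, then the \emph{lineage} of $v$ is the first infinite path. Two properties follow directly from the ordering.
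\begin{itemize}
\item[(O1)] After any of its vertices, a first path continues as the first path from that vertex.
\item[(O2)] If $(\Gamma_n^v,n)$ reaches depth $n'\in(n,\infty]$, then the first path from $(v,0)$ to depth $n'$ passes through $(\Gamma_n^v,n)$.
\end{itemize}
Let $\tau_{v,w}$ be the first depth at which the lineages of $v$ and $w$ meet, and $\infty$ if one of them does not exist or they never meet. An equality between candidates always includes their existence.

\begin{proposition}{\bf [Duality and equilibrium]}\label{P.dual}
The system persists if and only if $\rho>0$. In that case the following hold.
\begin{itemize}
\item[(a)] If the initial types are i.i.d.\ and equal to $\heartsuit$ with probability $\theta$, then the system converges to an equilibrium $\nu_\theta$. Under $\nu_\theta$ the occupied places are those with $H_v=\infty$, and the classes of the relation $\tau_{v,w}<\infty$ receive independent types, equal to $\heartsuit$ with probability $\theta$.
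\item[(b)] The system clusters if and only if $\P(H_v=H_w=\tau_{v,w}=\infty)=0$ for all $v,w$.
\item[(c)] The system clusters if $\inf_{v,w}\P(\tau_{v,w}<\infty)>0$.
\end{itemize}
\end{proposition}

\subsection{Connections and bottlenecks}\label{ss.conn}

Put $\alpha_0=\min\{\alpha,\,1+(1-\frac1d)\alpha\}$. Then $\alpha_0=\alpha$ when $\alpha\leq d$, and $\alpha_0>d$ otherwise.

\begin{proposition}{\bf [Connections]}\label{P.conn}
Let $\gamma\in(1,\alpha_0)$. There are $\kappa\in(0,1)$, $s>0$, $T_0$ and $N_0$ such that the following holds for $N\geq N_0$, $T\geq T_0$ and $m\geq1$. There is a function $Z_{T,m}$ of $(R_1,\dots,R_T)$ with
\[
\E[Z_{T,m}^s]\leq Cm^{(1-\gamma)/d},\qquad\P_R\big(A\times\{0\}\not\to B\times\{T\}\big)\leq\e^{-1/Z_{T,m}},
\]
for all $A,B\subset\V$ such that $|A|,|B|\geq m$ and $\dist(u,v)\leq2\kappa T$ for all $u\in A$, $v\in B$.
\end{proposition}

\noindent
From now on, whenever $\gamma\in(1,\alpha_0)$ is fixed, we pick $\gamma'\in(\gamma,\alpha_0)$ and take $\kappa$ and $N\geq N_0$ from Proposition~\ref{P.conn} applied to $\gamma'$. Taking $m=1$ and using Harris' inequality under $\P_R$, we find $c_1>0$ with
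\begin{equation}\label{e.two}
\P\big((v,0)\to(z,T),\ (w,0)\to(z,T)\big)\geq c_1
\end{equation}
whenever $T\geq T_0$ and $v,w$ are within distance $2\kappa T$ of $z$. In particular, $\rho\geq c_1$, so the system persists.

For $\varepsilon\in(0,\frac13]$, let $\mathcal U(L,\varepsilon)\in\F_L$ be the following event. For every $u\in B_{L^2}$ such that $(u,0)$ starts an open path of length $\lceil\varepsilon L\rceil$:
\begin{itemize}
\item[(U1)] $(u,0)$ reaches depth $L$;
\item[(U2)] $(u,0)\to(v,L)$ for every $v$ with $\dist(u,v)\leq\kappa L$ such that $(v,L)$ ends an open path of length $\lceil\varepsilon L\rceil$.
\end{itemize}

\begin{proposition}{\bf [Local uniqueness]}\label{P.uniq}
Let $\gamma\in(1,\alpha_0)$. Then $\P(\mathcal U(L,\varepsilon)^c)\leq C_\varepsilon L^{1-\gamma}$ and $q(n)\leq Cn^{1-\gamma}$.
\end{proposition}

For a constant $c_0\in(0,1)$, define the crossing probability and the \emph{bottleneck probability} by
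\[
u_\ell(j)=\P_R\big(B_\ell\times\{0\}\text{ reaches depth }j\big),\qquad b(\ell)=\P\big(u_\ell(3\ell)\leq c_0\big).
\]
Paths from the colony $0$ are in $B_\ell$ at depth $\ell$. Hence
\begin{equation}\label{e.qb}
\P(\ell\leq H_v<4\ell)\geq\P(H_v\geq\ell)\,\E[1-u_\ell(3\ell)]\geq\rho(1-c_0)b(\ell).
\end{equation}

\begin{proposition}{\bf [Bottlenecks]}\label{P.bott}
Let $\gamma^+>\alpha$. For every $N$ and $c_0$, and all large $\ell$, we have $b(\ell)\geq\frac12\min\{1,\ell^{1-\gamma^+}\}$.
\end{proposition}

\subsection{Lineages}\label{ss.lin}

We consider one place, a pair of places, or a \emph{decoupled pair}. In a decoupled pair the two places use two copies of the dual that share the weather and are independent given the weather. In each case, $n$ is a \emph{regeneration depth} if all candidates at depth $n$ are alive. By (O2), the lineages then pass through them.

\begin{proposition}{\bf [Regeneration]}\label{P.reg}
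Let $\rho>0$. Consider one place or a decoupled pair, conditioned on being alive. The gaps and displacements between successive regenerations form an i.i.d.\ sequence. The displacements are symmetric given the gap, and are bounded by it. Let $\sigma$ be a typical gap and let $\eta>0$.
\begin{itemize}
\item[(a)] If $q(j)\leq M(1+j)^{-\eta}$ for $0\leq j\leq\ell$, then $\P(\sigma>r)\leq CMr^{-1-\eta}$ for $1\leq r\leq\ell$, with $C$ independent of $M$ and $\ell$.
\item[(b)] For one place put $V(\ell)=\E[\min\{\sigma,\ell\}^2]$. The probability that $v$ is alive and that its candidate or its lineage is at distance more than $\ell/2$ from $v$ at some depth $j\leq t$ is at most $CtV(\ell)/\ell^2$.
\end{itemize}
\end{proposition}

\noindent
Propositions~\ref{P.uniq} and \ref{P.reg}(a) give, for $\gamma\in(1,\alpha_0)$,
\begin{equation}\label{e.gap}
\P(\sigma>r)\leq Cr^{-\gamma}.
\end{equation}

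\begin{proposition}{\bf [Coalescence]}\label{P.merge}
Let $\gamma\in(1,\alpha_0)$. There is a choice of $c_0$ such that, for all large $\ell$, all $v,w\in B_{\ell/2}$ and all $0<t\leq c\ell^2/V(\ell)$,
\[
\P(\tau_{v,w}\leq t+C\ell)\geq c\min\{1,\,t\,b(\ell)/\ell\}.
\]
\end{proposition}

\noindent
We keep this value of $c_0$. The last proposition is the heart of the clustering result. It provides scales on which bottlenecks merge lineages as fast as lineages can separate.

\begin{proposition}{\bf [Balanced scales]}\label{P.scale}
Let $1<\alpha<2$ and $\varepsilon>0$. For large $N$ there is a $C$ such that every interval $[D,D^{1+\varepsilon}]$ with $D$ large contains an integer $\ell$ with $V(\ell)\leq C\ell\,b(\ell)$.
\end{proposition}

\section{Proofs: duality, connections and bottlenecks}\label{s.perc}

Sections~\ref{ss.p1}--\ref{ss.p4} contain the proofs of Propositions~\ref{P.dual}--\ref{P.bott}, in this order.

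\subsection{Duality}\label{ss.p1}

\begin{proof}[Proof of Proposition~\ref{P.dual}]
Read layers $n,\dots,1$ as years $1,\dots,n$, and let each place keep the batch brought by its first arrow that points to an occupied place. This realises the dynamics. By induction, $v$ is occupied in year $n$ if and only if $H_v\geq n$, and it then carries the initial type of $\Gamma_n^v$. This proves the first claim.

By (O1) and (O2), on the event $\{H_v,H_w\geq n\}$,
\begin{equation}\label{e.cond}
\P(\tau_{v,w}<\infty\mid\F_n)\geq\P(\tau_{v',w'}<\infty)\big|_{(v',w')=(\Gamma_n^v,\Gamma_n^w)}.
\end{equation}
The right-hand side equals $\rho$ when $\Gamma_n^v=\Gamma_n^w$. By L\'evy's zero-one law, if $\Gamma_n^v=\Gamma_n^w$ for infinitely many $n$, then $\tau_{v,w}<\infty$ a.s. Conversely, let $\tau_{v,w}=m<\infty$. Only finitely many paths of length $m$ precede a lineage, and none of them ends at an alive vertex. So for large $n$ the first paths to depth $n$ follow the lineages up to depth $m$, and $\Gamma_n^v=\Gamma_n^w$ by (O1). Therefore
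\[
\mathbf 1_{\{\Gamma_n^v=\Gamma_n^w\}}\longrightarrow\mathbf 1_{\{\tau_{v,w}<\infty\}}\qquad\text{a.s.}
\]
This gives (a) and (b), where the limit in (a) is stationary because the dynamics is Feller. Part (c) follows from (b), \eqref{e.cond} and L\'evy's zero-one law.
\end{proof}

\subsection{Connections}

\begin{proof}[Proof of Proposition~\ref{P.conn}]
We construct a random path from $A$ to $B$ that mostly follows the mean reproduction kernel $m_n$, and that is occasionally steered in an unpredictable way.

\medskip\noindent
\emph{1. Parameters.} Choose $s<\alpha/d$ and $\zeta<d$ such that, with $s'=\min\{s,1\}$,
\begin{equation}\label{e.par}
\zeta s'>1,\qquad\frac s{s'}\Big(s'-\frac1\zeta\Big)\geq\frac{\gamma-1}d.
\end{equation}
This is possible because the left-hand side of the second inequality tends to $(\alpha_0-1)/d$ as $s\uparrow\alpha/d$ and $\zeta\uparrow d$. Choose $\lambda>1$ with $\E[(\lambda/W)^s]<1$. Put
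\[
C_1=\frac{2}{gR_-\min_{\|z\|\leq1}a(z)},\qquad C_2=\max\{1,\,C_1(\beta+gR_+)\}.
\]
Fix $h\in\N$ with $C_2^{1/h}<\lambda$, and put $\kappa=1/(8h)$. Take $N\geq2R_+$ so large that $C_2^{1/h}(1-R_+/N)^{-1}\leq\lambda$. By \eqref{e.pm}, every edge between equal or adjacent colonies has $p_n\geq1/(C_1N)$. Passing to subsets of size at least $m/N$, we may assume that all places in $A$ have the same label, and likewise for $B$.

\medskip\noindent
\emph{2. The random path.} Fix the weather. Choose $u\in A$ and $v\in B$ uniformly. Call step $n\in[1,T]$ \emph{steered} if $n\equiv T\pmod h$, and \emph{free} otherwise. Let $j(n)$ count the steered steps up to $n$, and put $J=j(T)\geq T/h$.

At a free step the path moves with kernel $m_n/W_n$. In other words, with probability $\beta/W_n$ it keeps its place, and otherwise it makes a displacement with law $a$ and draws a fresh uniform label. Let $F_n$ be the sum of the free displacements up to $n$. At a steered step $n<T$ the path draws a fresh uniform label, and at step $T$ it takes the label of $v$.

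To define the steering, let $\phi_{r,i}(j)=\max\{0,1-|2^{-r}j-i|\}$ for $r\in\N_0$ and $i\in\N$ with $(i+1)2^r\leq J$. Let $U_{r,i}$ be independent and uniform on $[0,1]^d$, and put
\[
Y_j=\delta_0\sum_{r,i}2^{r\zeta/d}U_{r,i}\,\phi_{r,i}(j),\qquad\delta_0=\tfrac12\big(1-2^{-(1-\zeta/d)}\big).
\]
Then $Y_0=Y_J=0$ and $\|Y_{j+1}-Y_j\|\leq\frac12$. The colony of the path at depth $n$ is
\begin{equation}\label{e.X}
X_n=F_n+\Big\lfloor\big(1-\tfrac jJ\big)x(u)+\tfrac jJ\big(x(v)-F_T\big)+Y_j\Big\rfloor,\qquad j=j(n),
\end{equation}
with integer parts taken coordinatewise. We have $\dist(u,v)\leq J/4$. So on the event $\|F_T\|\leq J/4$ all displacements have norm at most $1$, and we obtain a path from $(u,0)$ to $(v,T)$. By Chebyshev's inequality this event has probability at least $\frac12$ for $T\geq T_0$. Let $\mu$ be the law of the path conditioned on it.

\medskip\noindent
\emph{3. Janson's inequality.} Let $\Delta$ be the $\mu\otimes\mu$-expectation of the product of $1/p_n$ over the common edges of two paths, restricted to the event that there is a common edge. Then
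\begin{equation}\label{e.Jan}
\P_R\big(A\times\{0\}\not\to B\times\{T\}\big)\leq\e^{-1/\Delta}.
\end{equation}
We recall the argument of \cite{J}. Put $Q=\sum_\pi\mu(\pi)\mathbf 1_{\{\pi\text{ open}\}}/\P_R(\pi\text{ open})$ and $\psi(t)=\E_R[\e^{-tQ}]$. Let $Q_\pi$ be the contribution to $Q$ of the paths that share an edge with $\pi$. By the inequalities of Harris and Jensen,
\[
-\psi'(t)=\sum_\pi\mu(\pi)\,\E_R[\e^{-tQ}\mid\pi\text{ open}]\geq\psi(t)\sum_\pi\mu(\pi)\,\E_R[\e^{-tQ_\pi}\mid\pi\text{ open}]\geq\psi(t)\,\e^{-t\Delta}.
\]
Integration over $t\in(0,\infty)$ gives \eqref{e.Jan}.

\medskip\noindent
\emph{4. Weight of an overlap.} At the cost of a factor $4$, take two independent unconditioned copies of the construction, with colonies $X$ and $X'$. A \emph{pattern} is a sequence $0\leq t_1\leq t_1'<t_2\leq\dots<t_k\leq t_k'\leq T$. Suppose that both copies are paths, and that the $[t_i,t_i']$ are the maximal intervals on which they coincide. Then the product of $1/p_n$ over the common edges is at most
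\[
\mathbf 1_{\{X_{t_i}=X'_{t_i}\ \forall i\}}\prod_{n=1}^T\varphi_n .
\]
Here $\varphi_n$ depends only on the free displacements and the label choices of the two copies up to step $n$, and is defined as follows. The means are conditional on the earlier such choices.
\begin{itemize}
\item If $n=t_i<T$, then $\varphi_n$ is the indicator that some copy draws a fresh label at step $n$ and that the labels agree afterwards. Its mean is at most $1/N$.
\item If $t_i<n\leq t_i'$ and $n$ is free, then $\varphi_n$ is the indicator that the copies have equal labels before and after step $n$ and equal displacements, divided by $p_n$ of the corresponding edge. By \eqref{e.pm}, its mean is at most
\[
\sum_w\frac{m_n(\cdot,w)^2}{W_n^2\,p_n(\cdot,w)}\leq\frac{(1-R_+/N)^{-1}}{W_n}.
\]
\item If $t_i<n\leq t_i'$ and $n$ is steered, then $\varphi_n$ is $C_1N$ times the indicator that the labels agree after step $n$. Its mean is at most $C_1\leq C_2/W_n$ for $n<T$, and at most $N$ times this for $n=T$.
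\item Otherwise $\varphi_n=1$.
\end{itemize}
An interval $(t_i,t_i']$ contains at most $1+(t_i'-t_i)/h$ steered steps. Hence the mean of $\prod_n\varphi_n$ is at most
\begin{equation}\label{e.phi}
N^3\prod_{i=1}^k\Big(\frac{C_2}N\prod_{t_i<n\leq t_i'}\frac\lambda{W_n}\Big).
\end{equation}

\medskip\noindent
\emph{5. Probability of an overlap.} Now condition on all free displacements and label choices, and on the whole second copy. Only $u$, $v$ and the $U_{r,i}$ remain random. Put $t_0=0$, $t_{k+1}=T$, $j_i=j(t_i)$, and for $1\leq i\leq k+1$ put
\[
D_i=t_i-t_{i-1},\qquad G_i=j_i-j_{i-1}.
\]
Then $1+G_i\geq(1+D_i)/h$. Let $i_*$ maximise $G_i$. Put $i_\circ=1$ if $i_*\neq1$, and $i_\circ=k+1$ otherwise. We claim that the conditional probability of $\{X_{t_i}=X'_{t_i}\ \forall i\}$ is at most $NC_0^kK_{i_*}$, where $C_0$ does not depend on $N$ and
\[
K_{i_*}=\min\{(1+D_{i_\circ})^{-\zeta},m^{-1}\}\prod_{i\neq i_*,i_\circ}(1+D_i)^{-\zeta}.
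\]

List the indices in the order $1,\dots,i_*-1,k,k-1,\dots,i_*$. Assign to $i$ the gap $G=G_i$ if $i<i_*$, and $G=G_{i+1}$ if $i\geq i_*$. If $G\geq2$, then choose $r$ with $2^{r+1}\leq G<2^{r+2}$, and choose a function $\phi_{r,\cdot}$ that is at least $\frac12$ at $j_i$. Its support lies in $(j_i-G,j_i+G)$. Since $G\leq G_{i_*}$, this interval lies in $[0,J]$ and contains no $j_{i'}$ with $i'$ earlier in the list. By \eqref{e.X}, integration over the corresponding variable $U_{r,\cdot}$ shows that $X_{t_i}$ takes any given value with probability at most $(2/\delta_0)^d2^{-r\zeta}\leq C(1+G)^{-\zeta}$. The last bound is trivial for $G<2$. Integrating these variables in the reverse order of the list, we collect one such factor for every gap except $G_{i_*}$.

For the first index in the list we may instead integrate over an endpoint. If $i_*\neq1$, then $j_1\leq J/2$, so by \eqref{e.X} at most $2^d$ choices of $u$ give $X_{t_1}$ a prescribed value. This has probability at most $2^dN/m$. If $i_*=1$, then $j_k\geq J/2$, and the same holds for $v$ and $X_{t_k}$. This proves the claim.

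\medskip\noindent
\emph{6. Fractional moment.} By steps 4 and 5,
\[
\Delta\leq Z_{T,m}:=4N^4\sum_{k\geq1}\Big(\frac{C_0C_2}N\Big)^k\sum_{\text{patterns}}\ \sum_{i_*=1}^{k+1}K_{i_*}\prod_{i=1}^k\prod_{t_i<n\leq t_i'}\frac\lambda{W_n}.
\]
The functional $\langle Z\rangle=\E[Z^s]^{s'/s}$ is subadditive, homogeneous of degree $s'$, and multiplicative over independent factors. Given $k$ and $i_*$, a pattern is determined by the gaps $D_i$, $i\neq i_*$, and by the lengths $t_i'-t_i$. The sum over each length is bounded by the geometric series with ratio $\langle\lambda/W\rangle<1$. The sum over each gap converges because $\zeta s'>1$, and
\[
\sum_{D\geq0}\min\{(1+D)^{-\zeta},m^{-1}\}^{s'}\leq Cm^{1/\zeta-s'}.
\]
Therefore
\[
\langle Z_{T,m}\rangle\leq CN^{4s'}m^{1/\zeta-s'}\sum_{k\geq1}(k+1)\big(C'N^{-s'}\big)^k,
\]
with $C'$ independent of $N$. The series converges for large $N$. Together with \eqref{e.par} and \eqref{e.Jan}, this completes the proof.
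\end{proof}

\subsection{Local uniqueness}

\begin{proof}[Proof of Proposition~\ref{P.uniq}]
Let $\delta>0$ be small and $L$ large. Put $T=\lfloor L^{1-\delta}\rfloor$ and $I=\lfloor L^{\delta/2}\rfloor$, so that $IT=o(L)$. By \eqref{e.two}, the number of places reached from a vertex in $T$ steps has mean at least $cT^d$. This number is at most $N(2T+1)^d$. So there is a $c_2\in(0,1)$ such that it is at least $m=c_2T^d$ with probability at least $c_2$.

Let $A_i(u)$ be the set of places reached from $(u,0)$ at depth $iT$. Whenever $A_i(u)$ is non-empty, we pick one of its elements and apply the previous bound to the next $T$ layers. This gives
\[
\P\big(0<|A_i(u)|<m\text{ for all }1\leq i\leq I\big)\leq(1-c_2)^I.
\]
The edge probabilities are symmetric, so the same bound holds for the sets $A'_j(v)$ of places at depth $L-jT$ from which $(v,L)$ is reached. We may take a union bound over all $u,v\in B_{2L^2}$.

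For $1\leq i\leq I$ and $0\leq j\leq I$, consider the variable of Proposition~\ref{P.conn} for the layers between depths $iT$ and $L-jT$, with size $m$ and exponent $\gamma'$. By Markov's inequality, the probability that one of these variables exceeds $L^{-\delta}$ is at most
\[
CL^{\delta+\delta s}L^{(1-\delta)(1-\gamma')}\leq CL^{1-\gamma},
\]
provided $\delta$ is small. Suppose that none does, and let $\dist(u,v)\leq\kappa L$. The sets $A_i(u)$ and $A_j'(v)$ do not depend on the edges between these two depths. Their elements are within distance $\kappa L+2IT\leq2\kappa(L-2IT)$ of each other. So the $\P_R$-probability that both sets have size at least $m$ and are not connected is at most $\exp(-L^\delta)$. A union bound over $u,v,i,j$ gives (U2). For (U1) use $j=0$, with the set of all places within distance $T$ of $u$ as the target.

Finally, (U1) gives $\P(n\leq H_v<3n)\leq\P(\mathcal U(3n,\frac13)^c)\leq Cn^{1-\gamma}$. Summation over $n,3n,9n,\dots$ yields the bound on $q(n)$.
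\end{proof}

\subsection{Bottlenecks}\label{ss.p4}

\begin{proof}[Proof of Proposition~\ref{P.bott}]
Choose $s$ with $\alpha<ds<\gamma^+$, and let $\mathcal I$ be the Cram\'er rate function of $-\log W$. Since $\sup_y[sy-\mathcal I(y)]=\log\E[W^{-s}]>0$, there is a $y>0$ with $\mathcal I(y)<sy$. By Cram\'er's theorem,
\[
\P(W_1\cdots W_k\leq\e^{-ky})\geq\e^{-sky}\qquad\text{for large }k.
\]
Let $k=O(\log\ell)$ be minimal with $|B_{2\ell}|\e^{-ky}\leq c_0$. Then this probability is at least $c\ell^{-ds}$. So, with probability at least $\frac12\min\{1,\ell^{1-\gamma^+}\}$, one of $\lfloor\ell/k\rfloor$ disjoint blocks of $k$ layers among the first $\ell$ has a product at most $\e^{-ky}$. A path from $B_\ell$ enters that block in $B_{2\ell}$. By \eqref{e.pm}, the $\P_R$-expected number of open paths from $B_{2\ell}$ across the block is at most $c_0$. Hence $u_\ell(3\ell)\leq c_0$.
\end{proof}

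\section{Proofs: regeneration, coalescence and balanced scales}\label{s.lin}

We prove Propositions~\ref{P.reg}--\ref{P.scale} in Sections~\ref{ss.p5}--\ref{ss.p7}. We use repeatedly that a pair, decoupled or not, is alive with probability at least
\[
\rho_2:=\E\big[\P_R(H_v=\infty)^2\big]\geq\rho^2 .
\]
For a decoupled pair the probability equals $\rho_2$. For an ordinary pair the bound is Harris' inequality.

\subsection{Regeneration}\label{ss.p5}

\begin{proof}[Proof of Proposition~\ref{P.reg}]
Let $n$ be a regeneration depth. By (O2), a depth $m<n$ is a regeneration depth if and only if the first paths to depth $n$ pass through the candidates at depth $m$. This condition is $\F_n$-measurable. Consequently,
\begin{equation}\label{e.G}
\begin{aligned}
&\{\text{alive, first positive regeneration at depth $n$ and at places }\mathbf w\}\\
&\qquad=G\cap\{\text{the vertices }(\mathbf w,n)\text{ are alive}\}
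\end{aligned}
\end{equation}
for an event $G\in\F_n$. By (O1), the construction starts afresh from $(\mathbf w,n)$. For one place or a decoupled pair, the last event in \eqref{e.G} has the same probability as the conditioning event. Given the weather, each copy of the dual is invariant under translations, under the reflection $x\mapsto-x$, and under permutations of the labels. This gives the i.i.d.\ property and the symmetry, once we know that the gaps are finite.

(a) Fix a depth $n_0$ and make the following attempts. At depth $n_i$, let $h_i$ be the minimum over the candidates of the maximal length of an open path starting there. If $h_i=\infty$, then $n_i$ is a regeneration depth. Otherwise continue at the stopping time $n_{i+1}=n_i+h_i+1$. If the starting places are alive, then candidates always exist. Given $\F_{n_i}$, we have $h_i=\infty$ with probability at least $\rho^2$, and $j\leq h_i<\infty$ with probability at most $2q(j)$. In particular, the gaps are finite. If there are exactly $k$ failed attempts and $[n_0,n_0+r]$ contains no regeneration, then one of the failed attempts has $h_i\geq\lfloor r/k\rfloor$. So for $1\leq r\leq\ell$,
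\[
\P\big(\text{no regeneration in }[n_0,n_0+r]\bigm|\text{alive}\big)\leq\frac2{\rho^2}\sum_{k\geq1}k(1-\rho^2)^{k-1}q(\lfloor r/k\rfloor)\leq CMr^{-\eta}.
\]
Each depth is a regeneration depth with conditional probability at least $\rho^2$, so $\E[\sigma]\leq\rho^{-2}$ by the renewal theorem. The average of the left-hand side over $n_0$ tends to $\E[(\sigma-r-1)^+]/\E[\sigma]$. Hence
\[
r\,\P(\sigma>2r)\leq\E[(\sigma-r-1)^+]\leq CMr^{-\eta}.
\]
This proves (a). The case $r=1$ in the statement is trivial because $M\geq q(0)>0$.

(b) We may assume that $t\geq1$. The depths up to $t$ are covered by the first $\lfloor t\rfloor+1$ gaps. One of these exceeds $\ell/4$ with probability at most $CtV(\ell)/\ell^2$. Set the displacements in such gaps equal to $0$. By Kolmogorov's inequality, the partial sums of the resulting displacements exceed $\ell/4$ with probability at most $CtV(\ell)/\ell^2$. Between two regenerations, both the candidate and the lineage are reached by open paths from the earlier regeneration point. This proves (b).
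\end{proof}

\subsection{Coalescence}

\begin{proof}[Proof of Proposition~\ref{P.merge}]
Put $L=\lceil\ell/\kappa\rceil$, $\ell'=L+3\ell$ and $S=\min\{j\colon\Gamma_j^v=\Gamma_j^w\}$. The box $B_{\ell+L}$ is covered by $C_3$ translates of $B_\ell$, with $C_3$ independent of $\ell$. Put $c_0=c_1/(2C_3^2)$.

\medskip\noindent
\emph{1. One bottleneck.} We first show that
\begin{equation}\label{e.one}
\P(S\leq\ell')\geq c\,b(\ell)\qquad\text{for all }v,w\in B_\ell.
\end{equation}
Condition on the weather after layer $L$, and compute $u_\ell(j)$ for this shifted weather. Let $J$ be the first $j$ with $u_\ell(j)\leq c_0$, so that $J\leq3\ell$ with probability $b(\ell)$. Every vertex has an outgoing arrow with probability at least $p_0=1-\e^{-gR_-}$. Hence $u_\ell(j+1)\geq p_0u_\ell(j)$, and so $u:=u_\ell(J)\in[p_0c_0,c_0]$.

With conditional probability $u$, some $(z,L)$ with $z\in B_\ell$ reaches depth $L+J$. Applying \eqref{e.two} to the first $L$ layers, we see that both $(v,0)$ and $(w,0)$ reach depth $L+J$ with conditional probability at least $c_1u$. If they do, and their candidates at that depth differ, then by (O1) their first paths are disjoint. In that case there are two edge-disjoint open paths from $B_{\ell+L}\times\{L\}$ to depth $L+J$. By the van den Berg-Kesten inequality \cite{BK}, this has conditional probability at most $(C_3u)^2$. So the candidates coincide with conditional probability at least
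\[
c_1u-C_3^2u^2\geq\tfrac12c_1p_0c_0.
\]
This proves \eqref{e.one}.

\medskip\noindent
\emph{2. Many attempts.} Let $v,w\in B_{\ell/2}$ and $t\leq c\ell^2/V(\ell)$, with $c$ small. By Proposition~\ref{P.reg}(b), with probability at least $\rho^2/2$ both candidates exist and lie in $B_\ell$ at all depths up to $t$. Put $p=\P(S\leq t+\ell')$. For each $k\in\N_0$ with $k\ell'\leq t$, condition on $\F_{k\ell'}$ and apply \eqref{e.one} to the current candidates. By (O1) and (O2),
\[
\P\big(k\ell'<S\leq(k+1)\ell'\big)\geq c\,b(\ell)\big(\tfrac12\rho^2-p\big).
\]
Summation over $k$ gives $p\geq c\min\{1,tb(\ell)/\ell\}$. Given $\F_S$, the common candidate is alive with probability $\rho$, and then $\tau_{v,w}\leq S$.
\end{proof}

\subsection{Balanced scales}\label{ss.p7}

\begin{proof}[Proof of Proposition~\ref{P.scale}]
Put $\eta_1=\alpha/2$ and $\eta_2=(\alpha-1)/2$. Choose $1<\gamma<\alpha<\gamma^+$ so close to $\alpha$ that
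\[
\eta_2<\gamma-1<\gamma^+-1<\eta_1,\qquad\gamma^+-1<2(\gamma-1).
\]
By Propositions~\ref{P.uniq} and \ref{P.bott} and by \eqref{e.qb},
\begin{equation}\label{e.qq}
cn^{1-\gamma^+}\leq q(n)\leq Cn^{1-\gamma}.
\end{equation}

\medskip\noindent
\emph{1. Choice of a scale.} We use the device of P\'olya peaks. Let $f(y)=\min\{y^{\eta_1},y^{\eta_2}\}$, and note that $f(yy')\geq f(y)f(y')$. Put $n_0=\lfloor D^{1+\varepsilon/2}\rfloor$, and let $n$ maximise $q(j)f(j/n_0)$ over $j\in\N$. The maximum exists by \eqref{e.qq}. Then
\begin{equation}\label{e.peak}
q(j)\leq q(n)/f(j/n)\qquad\text{for all }j\in\N.
\end{equation}
Comparison with $j=n_0$ and \eqref{e.qq} show that $y=n/n_0$ satisfies $y^{1-\gamma}f(y)\geq cn_0^{\gamma-\gamma^+}$. The left-hand side is at most $\min\{y,1/y\}^{c'}$, where $c'=\min\{\eta_1+1-\gamma,\gamma-1-\eta_2\}$ stays away from $0$ as $\gamma\uparrow\alpha$. So, if $\gamma^+-\gamma$ is small enough, then $D^{1+\varepsilon/4}\leq n\leq D^{1+\varepsilon}$ for large $D$.

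Fix $M$ with $M^{-\eta_2}\leq\frac12$, and fix $o\in\V$ in the colony $0$. By \eqref{e.peak},
\begin{equation}\label{e.half}
\tfrac12q(n)\leq\P(n\leq H_o<Mn).
\end{equation}
Put $\ell=\lfloor n/K\rfloor$ and $L=\lfloor n/2\rfloor$, where $K$ is a large constant chosen below. In steps 2 and 3, the constants $c$ and $C$ do not depend on $K$.

\medskip\noindent
\emph{2. A long dead end requires a wide hole.} On the event in \eqref{e.half} there is a $t\in\ell\N$ with $t+\ell\leq H_o<t+2\ell$. It satisfies $L\leq t\leq Mn$, so there are at most $2MK$ possible values. Fix one. Let $\mathcal U_1$ be the event $\mathcal U(L,1/K)$ shifted to the depths $[t-L,t]$. Let $\mathcal U_2$ be the event $\mathcal U(2\ell,\frac13)$ shifted to the depths $[t,t+2\ell]$.

If $t+\ell\leq H_o<t+2\ell$, then (U1) fails for $\mathcal U_2$. The events $\mathcal U_1$ and $\mathcal U_2$ depend on different layers. By Proposition~\ref{P.uniq}, both fail with probability at most $C_Kn^{2(1-\gamma)}$.

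Suppose instead that $\mathcal U_1$ holds. Let $(z,t-L)$ lie on an open path from $(o,0)$ to depth $t+\ell$. Then no open path from depth $t-\ell$ to depth $t+2\ell$ starts within distance $\kappa L-\ell$ of $z$. Indeed, by (U2) its vertex at depth $t$ would be reached from $(z,t-L)$, which would give $H_o\geq t+2\ell$.

For large $K$ we have $\kappa L-\ell\geq\kappa n/3$. Since $z\in B_{Mn}$, the box of this radius around $z$ contains one of $C$ fixed boxes of radius $\kappa n/8$. Each of these contains $k\geq cK+1$ translates of $B_\ell$ whose centres are at least $9\ell$ apart. Given the weather, these translates are crossed over $3\ell$ layers independently. Writing $u=u_\ell(3\ell)$, we conclude from \eqref{e.half} that
\begin{equation}\label{e.loc}
q(n)\leq CK\,\E[(1-u)^k]+C_Kn^{2(1-\gamma)}.
\end{equation}

\medskip\noindent
\emph{3. A wide hole requires a bottleneck.} We have
\[
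(1-u)^k\leq\mathbf 1_{\{u\leq c_0\}}+(1-c_0)^{k-1}(1-u).
\]
By \eqref{e.qb} and \eqref{e.peak}, $\E[1-u]\leq q(\ell)/\rho\leq2Kq(n)/\rho$. Hence \eqref{e.loc} becomes
\[
q(n)\leq CK\,b(\ell)+CK^2(1-c_0)^{cK}q(n)+C_Kn^{2(1-\gamma)}.
\]
Fix $K$ so large that the second term is at most $q(n)/4$. By \eqref{e.qq} and the choice of exponents, the third term is $o(q(n))$. So $q(n)\leq2CK\,b(\ell)$ for large $D$.

\medskip\noindent
\emph{4. Conclusion.} With $K$ fixed, \eqref{e.peak} and the bound $q(0)\leq Cq(1)$ give
\[
q(j)\leq Cb(\ell)\ell^{\eta_1}(1+j)^{-\eta_1},\qquad0\leq j\leq\ell.
\]
By Proposition~\ref{P.reg}(a), and since $\eta_1<1$,
\[
V(\ell)=\sum_{r=0}^{\ell-1}(2r+1)\P(\sigma>r)\leq Cb(\ell)\ell^{\eta_1}\sum_{r=1}^\ell r^{-\eta_1}\leq C\ell\,b(\ell).
\]
Finally, $\ell\in[D,D^{1+\varepsilon}]$ for large $D$.
\end{proof}

\section{Proofs: dichotomy and exponents}\label{s.final}

Section~\ref{ss.f1} treats $\alpha<2$ and Section~\ref{ss.f2} treats $\alpha>2$. Section~\ref{ss.f3} proves Corollary~\ref{C.seed}. Persistence for $\alpha>1$ and large $N$ was noted below \eqref{e.two}.

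\subsection{Extinction and clustering}\label{ss.f1}

\begin{proof}[Proof of Theorem~\ref{T.main}(a)]
Apply Proposition~\ref{P.bott} with $\gamma^+=1$ and $c_0=\frac12$. By \eqref{e.qb}, $\P(H_v\geq4\ell)\leq\frac34\P(H_v\geq\ell)$ for large $\ell$. Hence $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T.main}(b) and \ref{T.exp}(a)]
Let $\ell$ be a scale from Proposition~\ref{P.scale}. In Proposition~\ref{P.merge} we may take $t=c\ell/b(\ell)$, which gives
\begin{equation}\label{e.fin}
\P\big(\tau_{v,w}\leq C\ell/b(\ell)\big)\geq c\qquad\text{for all }v,w\in B_{\ell/2}.
\end{equation}
There are arbitrarily large such scales, with the same $c$. So the system clusters by Proposition~\ref{P.dual}(c).

Now let $\dist(v,w)=D$ and $x(v)=0$. Choose such a scale in $[2D,(2D)^{1+\varepsilon'}]$. By Proposition~\ref{P.bott}, $\ell/b(\ell)\leq2\ell^{\gamma^+}$. With $\varepsilon'$ and $\gamma^+-\alpha$ small, \eqref{e.fin} gives the second claim of Theorem~\ref{T.exp}(a). For the first claim, take $\gamma\in(1,\alpha)$ with $\gamma>\alpha-\varepsilon$. By \eqref{e.gap}, $V(\ell)\leq C\ell^{2-\gamma}$. Proposition~\ref{P.reg}(b) with $\ell=D-1$ then gives $\P(\tau_{v,w}\leq t)\leq CtD^{-\gamma}$.
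\end{proof}

\subsection{Lineages with finite variance}\label{ss.f2}

Let $\alpha>2$ and $\gamma\in(2,\alpha_0)$. Applying \eqref{e.gap} with a slightly larger exponent, we may assume that $\E[\sigma^\gamma]<\infty$.

Let $(n_k,v_k,w_k)_{k\geq0}$ be the successive regenerations of a pair started at $(v,w)$. Call the step from $k$ to $k+1$ \emph{short} if $2(n_{k+1}-n_k)<\dist(v_k,w_k)$. During a short step the lineages do not meet. Moreover, the corresponding event $G$ in \eqref{e.G} involves arrows in two disjoint cones. It therefore has the same probability for the ordinary pair as for the decoupled pair.

Let $\widetilde\P$ be the law of the decoupled pair conditioned on being alive. Iterating \eqref{e.G}, we find for every finite sequence $\mathfrak s$ of $k$ short steps an event $G_{\mathfrak s}\in\F_{n_k}$ such that $\P(G_{\mathfrak s})=\widetilde\P(\mathfrak s)$ and, for the ordinary pair,
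\begin{equation}\label{e.dec}
\{\text{alive, first $k$ steps equal }\mathfrak s\}=G_{\mathfrak s}\cap\{(v_k,n_k),(w_k,n_k)\text{ are alive}\}.
\end{equation}
Under $\widetilde\P$ we have $x(v_k)-x(w_k)=z+S_k$, where $z=x(v)-x(w)$ and $(S_k)$ is a symmetric random walk. Its steps have a finite moment of order $\gamma$, and they charge all unit vectors. By \eqref{e.gap}, given the past, the next step fails to be short with probability at most $C(1+\|z+S_k\|)^{-\gamma}$.

\begin{proof}[Proof of Theorem~\ref{T.main}(c) for $d\geq3$ and of Theorem~\ref{T.exp}(b)]
Take $2<\gamma<\min\{\alpha,d\}$ and $D=\|z\|$ large. Sum \eqref{e.dec} over $\mathfrak s$ and let $k\to\infty$, to get
\[
\P(H_v=H_w=\tau_{v,w}=\infty)\geq\rho_2\,\widetilde\P(\text{all steps are short}).
\]
Up to depth $n=\lfloor(D-1)/2\rfloor$ the cones from $v$ and $w$ are disjoint. Hence
\[
\P(H_v=H_w=\infty)\leq\E[\P_R(H_v\geq n)^2]\leq\rho_2+2q(n).
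\]
Subtracting the two bounds, we obtain
\begin{equation}\label{e.up}
\P(\tau_{v,w}<\infty)\leq CD^{1-\gamma}+C\sum_{k\geq0}\widetilde\E\big[(1+\|z+S_k\|)^{-\gamma}\big].
\end{equation}

The standard bound $\sup_y\widetilde\P(S_k=y)\leq Ck^{-d/2}$ \cite{S} and $\gamma<d$ give
\begin{equation}\label{e.loclim}
\sup_y\widetilde\E\big[(1+\|y+S_k\|)^{-\gamma}\big]\leq C(1+k)^{-\gamma/2}.
\end{equation}
So the terms in \eqref{e.up} with $k>D^2$ add up to at most $CD^{2-\gamma}$. For $k\leq D^2$, the event $\|S_k\|<D/2$ contributes at most $CD^{-\gamma}$. On its complement, one of the two halves of the sum $S_k$ has norm at least $D/4$. By the Marcinkiewicz-Zygmund inequality this has probability at most $Ck^{\gamma/2}D^{-\gamma}$. Applying \eqref{e.loclim} to the other half, we again get a contribution of at most $CD^{-\gamma}$. Therefore
\[
\P(\tau_{v,w}<\infty)\leq CD^{2-\gamma}.
\]
This is the upper bound in Theorem~\ref{T.exp}(b). For large $D$ it is smaller than $\rho^2$, so the system coexists by Proposition~\ref{P.dual}(b).

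For the lower bound we may assume that $\alpha<\infty$. The function $V$ is bounded. Apply Proposition~\ref{P.merge} with $\ell=2D$ and $t=c\ell^2$, followed by Proposition~\ref{P.bott}. This gives, for every $\gamma^+>\alpha$,
\[
\P(\tau_{v,w}<\infty)\geq c\min\{1,\ell\,b(\ell)\}\geq cD^{2-\gamma^+}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}(c) for $d=2$]
The walk $z+S_k$ is recurrent. Its expected number of visits to $y\neq0$ before it hits $0$ is at most the effective resistance between $0$ and $y$ in the associated network. By comparison with the nearest-neighbour network, this resistance is at most $C\log(2+\|y\|)$ \cite{LP}. So the probability that a step fails to be short before the walk enters $\{\|y\|\leq K\}$ is at most
\[
C\sum_{\|y\|>K}\|y\|^{-\gamma}\log(2+\|y\|).
\]
Since $\gamma>2$, this is at most $\frac12$ for a large constant $K$, uniformly in $z$. Sum \eqref{e.dec} over the sequences of short steps that end at the first entrance, and require in addition that the lineages from the two endpoints meet. This gives
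\[
\P(\tau_{v,w}<\infty)\geq\tfrac12\min\{\P(\tau_{v',w'}<\infty)\colon\dist(v',w')\leq K\}.
\]
Up to translations, the minimum runs over finitely many pairs. It is positive, because with positive probability the first arrows lead both candidates to a common vertex, which is then alive with probability $\rho$. Proposition~\ref{P.dual}(c) completes the proof.
\end{proof}

\subsection{Role of the seed-bank}\label{ss.f3}

\begin{proof}[Proof of Corollary~\ref{C.seed}]
For $i=1,2$, put $f_i(g)=\E[(1+g(R_1-1))^{-i/d}]$. This function is strictly convex on $[0,1]$, with $f_i(0)=1$ and $f_i'(0)<0$. By assumption and by Jensen's inequality, $f_i(1)>1$. So there is a unique $g_i\in(0,1)$ with $f_i(g_i)=1$, and $\alpha>i$ for $g<g_i$ while $\alpha<i$ for $g>g_i$. Since $R_1$ is non-constant, $f_2(g_1)>f_1(g_1)^2=1$. Hence $g_2<g_1$, and the claim follows from Theorem~\ref{T.main}.
\end{proof}

\begin{thebibliography}{99}

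\bibitem{BHV} H.~Barghathi, J.A.~Hoyos and T.~Vojta, Contact process with temporal disorder. Phys. Rev. E 94 (2016). arXiv:1603.08075.

\bibitem{BaEV} N.H.~Barton, A.M.~Etheridge and A.~V\'eber, A new model for evolution in a spatial continuum. Electron. J. Probab. 15 (2010), 162--216.

\bibitem{BPP} I.~Benjamini, R.~Pemantle and Y.~Peres, Unpredictable paths and percolation. Ann. Probab. 26 (1998), 1198--1211.

\bibitem{BeEV} N.~Berestycki, A.M.~Etheridge and A.~V\'eber, Large scale behaviour of the spatial $\Lambda$-Fleming-Viot process. Ann. Inst. H. Poincar\'e Probab. Statist. 49 (2013), 374--401.

\bibitem{BK} J.~van den Berg and H.~Kesten, Inequalities with applications to percolation and reliability. J. Appl. Probab. 22 (1985), 556--569.

\bibitem{BCDG} M.~Birkner, J.~\v{C}ern\'y, A.~Depperschmidt and N.~Gantert, Directed random walk on the backbone of an oriented percolation cluster. Electron. J. Probab. 18 (2013). arXiv:1204.2951.

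\bibitem{BG} M.~Birkner and N.~Gantert, Ancestral lineages in spatial population models with local regulation. arXiv:1912.02558.

\bibitem{BGKW} J.~Blath, A.~Gonz\'alez Casanova, N.~Kurt and M.~Wilke-Berenguer, A new coalescent for seed-bank models. Ann. Appl. Probab. 26 (2016), 857--891.

\bibitem{C} D.~Cohen, Optimizing reproduction in a randomly varying environment. J. Theoret. Biol. 12 (1966), 119--129.

\bibitem{GHO} A.~Greven, F.~den Hollander and M.~Oomen, Spatial populations with seed-bank: well-posedness, duality and equilibrium. Electron. J. Probab. 27 (2022).

\bibitem{HM} O.~H\"aggstr\"om and E.~Mossel, Nearest-neighbor walks with low predictability profile and percolation in $2+\epsilon$ dimensions. Ann. Probab. 26 (1998), 1212--1231.

\bibitem{HN1} F.~den Hollander and S.~Nandan, Spatially inhomogeneous populations with seed-banks: I. Duality, existence and clustering. J. Theoret. Probab. 35 (2022).

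\bibitem{HN2} F.~den Hollander and S.~Nandan, Spatially inhomogeneous populations with seed-banks: II. Clustering regime. Stochastic Process. Appl. 150 (2022).

\bibitem{HL} R.A.~Holley and T.M.~Liggett, Ergodic theorems for weakly interacting infinite systems and the voter model. Ann. Probab. 3 (1975), 643--663.

\bibitem{J} S.~Janson, Poisson approximation for large deviations. Random Structures Algorithms 1 (1990), 221--229.

\bibitem{KSV} H.~Kesten, V.~Sidoravicius and M.E.~Vares, Oriented percolation in a random environment. Electron. J. Probab. 27 (2022).

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{N} C.~Neuhauser, Ergodic theorems for the multitype contact process. Probab. Theory Related Fields 91 (1992), 467--506.

\bibitem{S} F.~Spitzer, \emph{Principles of Random Walk}, 2nd ed. Springer, 1976.

\bibitem{T} F.L.~Toninelli, Disordered pinning models and copolymers: beyond annealed bounds. Ann. Appl. Probab. 18 (2008), 1569--1587.

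\bibitem{VH} T.~Vojta and J.A.~Hoyos, Infinite-noise criticality: nonequilibrium phase transitions in fluctuating environments. Europhys. Lett. 112 (2015), 30002.

\end{thebibliography}

\end{document}
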